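# Algebras of weak dimension zero are locally separable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an algebra over any field is flat as a bimodule over itself if and only if it is a directed union of finite-dimensional separable subalgebras. This solves the characterization problem that Villamayor took up in 1959. Over perfect fields the proof is equivariant: every finite or reductive group of automorphisms and anti-automorphisms of such an algebra preserves an exhausting family of separable subalgebras, under the natural restriction on the characteristic. Over an algebraically closed field of characteristic not 2, this yields a K-theoretic classification of all involutions on all ultramatricial algebras. Finite group actions of invertible order are classified likewise. In characteristic 2 we construct involutions on $M_{2^\infty}$ that preserve no such family.

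## 1. Introduction

Algebras are associative, over a field $K$, and unital unless stated otherwise. An algebra is *separable* if it is finite-dimensional and remains semisimple under every field extension. It is *locally separable* if each finite subset lies in a separable subalgebra. *Locally semisimple* and *locally matrix* are defined likewise. Over an algebraically closed field, the locally separable algebras of countable dimension are the *ultramatricial* algebras. "Regular" means von Neumann regular, and involutions are $K$-linear.

### Previous results

Elliott [E] classified ultramatricial algebras by their dimension groups. Baranov [Ba] classified the countable direct limits of finite-dimensional involution simple algebras. As he points out, involution simple locally finite algebras need not be locally semisimple (see [FS]). Two basic questions therefore precede these classifications.

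**Which algebras are locally separable?** A separable algebra $A$ is characterized by being projective over $A^e=A\otimes A^{\rm op}$. Villamayor [V] set out to characterize the algebras of *weak dimension zero*, those that are flat over $A^e$. He treated commutative algebras, artinian algebras and group algebras. For general noncommutative algebras he obtained only a weaker necessary condition. I know of no later solution of the general case.

**Does a symmetry of a direct limit come from symmetries at finite stages?** The known classifications assume that it does. This is so for involutions [Ba, HV], real structures [Gi, GH], group actions [HR, ES, CHJ] and gradings [KY]. For C\*-algebras the assumption cannot be removed: Blackadar [Bl] found an automorphism of order two of the CAR algebra whose fixed algebra is not AF. In algebra the difficulty is that a semisimple subalgebra and its image under a symmetry can generate a subalgebra with nonzero radical.

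### New results

Give $A\otimes A$ the bimodule structure $a(x\otimes y)b=ax\otimes yb$, and let $\mu:A\otimes A\to A$ be multiplication.

**Theorem A.** *For an algebra $A$ over any field, the following are equivalent.*

- (a) *$A$ is locally separable.*
- (b) *$A\otimes R$ is regular for every regular algebra $R$.*
- (c) *$A\otimes A^{\rm op}$ is regular.*
- (d) *$A$ is flat over $A\otimes A^{\rm op}$.*
- (e) *For each finite $F\subset A$ there is $e\in A\otimes A$ with $\mu(e)=1$ and $be=eb$ for all $b\in F$.*

The downward implications are standard. The new one is (e)⇒(a). Since $H^1(A,M^*)\cong\operatorname{Tor}_1^{A^e}(M,A)^*$, condition (d) says that all derivations into dual bimodules are inner. So Theorem A is an algebraic counterpart of Connes's theorem that amenable von Neumann algebras are hyperfinite.

Now let a group $G$ act linearly on $A$, with a homomorphism $\chi:G\to\{\pm1\}$. We require that *even* elements ($\chi=1$) act by automorphisms and *odd* elements by anti-automorphisms. If $\chi\ne1$, assume $\operatorname{char}K\neq2$.

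Call the action *reductive* if $A$ is a union of submodules from a class $\mathcal R$ of finite-dimensional completely reducible $G$-modules, where $\mathcal R$ contains $\chi$ and is closed under finite direct sums, tensor products, duals and submodules. The main examples are:

- any action of a finite group of order invertible in $K$, and in particular any involution when $\operatorname{char}K\ne2$;
- in characteristic 0, any action for which $A$ is a sum of finite-dimensional irreducible modules (by Chevalley's theorem on tensor products).

**Theorem B.** *Let $A$ be a locally separable algebra, not necessarily unital, over a perfect field.*

1. *For any reductive action of $G$ on $A$, each finite subset of $A$ lies in a $G$-invariant separable subalgebra.*
2. *If $\operatorname{char}K=0$, then for any grading of $A$ by any group, each finite subset lies in a graded separable subalgebra.*

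For an algebra with involution, put
$$\operatorname{Inv}(A,*)=(K_0(A),\Sigma,\sigma,P_+,P_-).$$
Here $\Sigma$ is the set of classes of idempotents of $A$, and $\sigma[p]=[p^*]$. The subgroup $P_\varepsilon$ is generated by the classes of finitely generated projective modules that carry a nonsingular $\varepsilon$-hermitian form.

**Theorem C.** *Let $K$ be algebraically closed.*

1. *If $\operatorname{char}K\ne2$, then ultramatricial algebras, unital or not, with arbitrary involutions are classified up to isomorphism by $\operatorname{Inv}$.*
2. *If $\operatorname{char}K\neq2$, every involution on a countable-dimensional locally matrix algebra, unital or not, is a direct limit of transposes or of symplectic transposes. Hence it occurs in Baranov's list. A unital such algebra with Steinitz number $\Pi$ has exactly two conjugacy classes of involutions if $2\mid\Pi$ and $2^\infty\nmid\Pi$, and exactly one otherwise.*
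3. *If $G$ is finite of order invertible in $K$, then arbitrary actions of $G$ by automorphisms on unital ultramatricial algebras are classified by the pointed ordered K-theory functor defined in Section 6.3.*

**Theorem D.** *Let $K$ be algebraically closed of characteristic 2. Then $M_{2^\infty}(K)=\bigotimes_{n\ge1}M_2(K)$ has infinitely many pairwise non-conjugate involutions for which it is not a union of invariant finite-dimensional semisimple subalgebras.*

Section 4 gives further consequences. Fixed rings, crossed products and tensor factors stay locally separable, and locally matrix algebras have an intrinsic characterization.

## 2. Theorem A over perfect fields

### 2.1. The standard implications

A ring extension $R\subset R'$ is *separable* if $R'\otimes_RR'\to R'$ splits as a map of $R'$-bimodules. Each $R'$-module $M$ is then a summand of $R'\otimes_RM$. Regular rings are those over which all modules are flat. Therefore:
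$$\text{a separable extension of a regular ring is regular.}\tag{1}$$

(a)⇒(b). Apply (1) to $R\subset T\otimes R$ for separable $T\subset A$, and take the union.

(b)⇒(c). Take first $R=K$ and then $R=A^{\rm op}$.

(c)⇒(d). All modules over a regular ring are flat.

(d)⇒(e). If $L$ is a free module and $L/I$ is flat, then any finite subset of $I$ is fixed pointwise by some homomorphism $\theta:L\to I$ [L, Theorem 4.23]. Apply this to $L=A\otimes A$, $I=\ker\mu$ and the elements $b\otimes1-1\otimes b$ for $b\in F$. Then $e=1\otimes1-\theta(1\otimes1)$ satisfies (e).

### 2.2. The main construction

Let $A$ be any algebra, and let $e\in A\otimes A$ satisfy $\mu(e)=1$. The set
$$B_e=\{b\in A:be=eb\}$$
is a subalgebra. Write $e=\sum_{i=1}^rx_i\otimes y_i$ with $r$ minimal. Then the $x_i$ form a basis of a subspace $X$, and the $y_i$ form a basis of a subspace $Y$. Let $x$ be the row $(x_i)$ and $y$ the column $(y_i)$.

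For $b\in B_e$, the tensor $be=eb$ lies in $(A\otimes Y)\cap(X\otimes A)=X\otimes Y$. Write it as $\sum\lambda(b)_{ij}\,x_i\otimes y_j$ with $\lambda(b)\in M_r(K)$. Comparing coefficients gives
$$xy=1,\qquad bx=x\lambda(b),\qquad yb=\lambda(b)y,\qquad b=x\lambda(b)y.\tag{2}$$
Thus $\lambda$ is an injective homomorphism, and $B_e$ is finite-dimensional. Finiteness arguments of this kind go back to [RZ, V]. The next theorem is the key new step.

**Theorem 2.1.** *If $K$ is perfect, then $B_e$ lies in a separable subalgebra of $A$ of dimension at most $r^2$.*

*Proof.* Let $E$ be the centralizer of $\lambda(B_e)$ in $M_r(K)$. By (2), the element
$$p=yx\in M_r(A)=M_r(K)\otimes A$$
is an idempotent, and $\lambda(b)p=ybx=p\lambda(b)$ for $b\in B_e$. Hence $p\in E\otimes A$.

By Wedderburn's principal theorem, $E=S\oplus J$, where $J$ is the radical and $S$ is a semisimple subalgebra. Let $q$ be the image of $p$ under the algebra projection $E\otimes A\to S\otimes A$. It is an idempotent, congruent to $p$ modulo the nilpotent ideal $J\otimes A$. So
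$$u=pq+(1-p)(1-q)\in1+J\otimes A\tag{3}$$
is invertible in $E\otimes A$, and $pu=uq$. Put $x'=xu$ and $y'=u^{-1}y$. Then
$$x'y'=1,\qquad y'x'=q,\qquad x'q=x'.$$

Let $T$ be the centralizer of $S$ in $M_r(K)$. It is semisimple, hence separable. It contains $\lambda(B_e)$ and commutes with $q$. Define
$$\varphi:T\to A,\qquad\varphi(t)=x'ty'=x\,utu^{-1}\,y.\tag{4}$$
Then $\varphi(1)=1$ and
$$\varphi(t)\varphi(t')=x'tqt'y'=x'qtt'y'=\varphi(tt').$$
Since $u\in E\otimes A$ commutes with $\lambda(b)$, we have $\varphi(\lambda(b))=x\lambda(b)y=b$. So $\varphi(T)$ is a separable subalgebra containing $B_e$. ∎

This proves (e)⇒(a) for perfect fields. The bound $r^2$ is attained by $A=M_r(K)$ and $e=\sum_i e_{i1}\otimes e_{1i}$. For later use, note that the proof works with any Wedderburn complement $S$ and any unit $u\in E\otimes A$ such that $pu=uq$.

## 3. Theorem A over arbitrary fields

Over an imperfect field, $E/J$ may be inseparable. We get around this with two classical facts about a finite purely inseparable extension $Z=K(z_1,\dots,z_n)$.

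- The map $\operatorname{Br}(K)\to\operatorname{Br}(Z)$ is surjective [J, Theorem 4.1.5].
- Every class in its kernel is a sum $\sum\alpha_i$ with $\alpha_i$ split by $K(z_i)$ (Albert [A, Chapter VII, Theorem 28]).

**Lemma 3.1.** *Let $Z_1,Z_2$ be finite purely inseparable extensions of $K$. Suppose that classes $\beta_i\in\operatorname{Br}(Z_i)$ have the same image in $\operatorname{Br}(Z_1Z_2)$. Then some $\alpha\in\operatorname{Br}(K)$ maps to both $\beta_1$ and $\beta_2$.*

*Proof.* Lift $\beta_i$ to $\alpha_i\in\operatorname{Br}(K)$. The difference $\alpha_1-\alpha_2$ is split by $Z_1Z_2$. By Albert's theorem it equals $\gamma_1-\gamma_2$ with $\gamma_i$ split by $Z_i$. Take $\alpha=\alpha_1-\gamma_1=\alpha_2-\gamma_2$. ∎

We write all endomorphisms on the left. We use Wedderburn's principal theorem in the following form, valid over any field: if $E$ is finite-dimensional, every homomorphism from a separable algebra to $E/\operatorname{rad}E$ lifts to $E$.

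**Proposition 3.2.** *Let $B,C$ be algebras, $U$ a left $B$-module and $V$ a right $C$-module, all finite-dimensional. If $M$ is a direct summand of the bimodule $U\otimes V$, then the image of $B$ in $\operatorname{End}_C(M)$ lies in a separable subalgebra.*

*Proof.* The conclusion passes to finite direct sums, so assume $M$ is indecomposable. Then $\Lambda=\operatorname{End}_{B,C}(M)$ is local. Let $\Delta$ be its residue division algebra.

*Step 1: we may assume that $\Delta$ is a purely inseparable field extension of $K$.*

Choose $K'\subset\Delta$ maximal among subfields separable over $K$, and let $\Delta'$ be its centralizer in $\Delta$. By maximality, every element of $\Delta'$ is purely inseparable over $K'$. So $\Delta'$ is a field, by the Noether–Jacobson theorem.

Lift $K'$ to $\Lambda$. This makes $M$ a $(B_{K'},C_{K'})$-bimodule over $K'$. The separability idempotent of $K'/K$ splits the action map $M\otimes K'\to M$. Hence $M$ is a summand of $U_{K'}\otimes_{K'}V_{K'}$.

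The endomorphism ring of $M$ over $K'$ is the centralizer of $K'$ in $\Lambda$. It maps into $\Delta'$ with nilpotent kernel, so it is local with residue field purely inseparable over $K'$. A separable $K'$-algebra is separable over $K$, so we may replace $K$ by $K'$.

*Step 2: a relation between Brauer classes.*

By Krull–Schmidt, $M$ is a summand of $N\otimes P$ for some indecomposable summands $N$ of $U$ and $P$ of $V$. Put $E_1=\operatorname{End}_B(N)$ and $E_2=\operatorname{End}_C(P)$. Let $D_i$ be the residue division algebra of $E_i$, with centre $Z_i$ and degree $d_i$ over $Z_i$. We have
$$\operatorname{End}_{B,C}(N\otimes P)=E_1\otimes E_2.$$
So $D_1\otimes D_2$ maps onto $M_t(\Delta)$, where $t$ is the multiplicity of $M$ in $N\otimes P$. In particular, both $Z_i$ embed in $\Delta$ and are purely inseparable over $K$.

It follows that $Z_1\otimes Z_2$ is local, with residue field $Z=Z_1Z_2$. Thus the quotient of $E_1\otimes E_2$ by its radical is the central simple $Z$-algebra
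$$(D_1\otimes_{Z_1}Z)\otimes_Z(D_2\otimes_{Z_2}Z).$$
This algebra must be $M_t(\Delta)$. Therefore $Z=\Delta$ and
$$N\otimes P\cong M^{d_1d_2},\qquad[D_1]_Z=-[D_2]_Z.$$

*Step 3: the separable algebra.*

By Lemma 3.1 there is a central simple $K$-algebra $S$, of degree $s$ say, with
$$S\otimes Z_1\cong M_k(D_1),\qquad S^{\rm op}\otimes Z_2\cong M_l(D_2),\qquad kd_1=s=ld_2.$$
Lift the resulting maps to homomorphisms
$$S\to M_k(E_1)=\operatorname{End}_B(N^k),\qquad S^{\rm op}\to M_l(E_2)=\operatorname{End}_C(P^l).$$
Then $S\otimes S^{\rm op}\cong M_{s^2}(K)$ acts by bimodule endomorphisms on
$$W=N^k\otimes P^l\cong M^{s^2}.$$
For a primitive idempotent $q$ of this matrix algebra, $W\cong(qW)^{s^2}$. Hence $qW\cong M$ by Krull–Schmidt.

Let $T$ be the centralizer of $S$ in $\operatorname{End}_K(N^k)$. It is central simple and contains the image of $B$. Its action on $W$ commutes with $q$ and with $C$. So the action of $B$ on $qW\cong M$ factors through a homomorphism $T\to\operatorname{End}_C(M)$. ∎

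*Proof of* (e)⇒(a). By (2), each finite subset of $A$ lies in a finite-dimensional subalgebra $B_e$. So $A$ is locally finite-dimensional.

Given $F$, choose $e$ with $F\subset B=B_e$. Let $C$ be the finite-dimensional subalgebra generated by $B$ and the $x_i,y_i$. The map $c\mapsto ec$ is a $(B,C)$-bimodule map $C\to C\otimes C$, and $\mu$ is a left inverse of it. By Proposition 3.2, $B$ lies in a separable subalgebra of $\operatorname{End}_C(C)=C$. This completes the proof of Theorem A. ∎

## 4. Consequences of Theorem A

**Corollary 4.1.** *Let $A$ be locally separable.*

1. *If a subalgebra $A_0$ is a direct summand of $A$ as an $A_0$-bimodule, then $A_0$ is locally separable.*
2. *Every algebra that is a separable ring extension of $A$ is locally separable.*

*In particular, tensor factors of $A\ne0$ are locally separable. So are fixed rings and crossed products for finite groups of order invertible in $K$.*

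*Proof.* (1) A bimodule retraction $A\to A_0$ induces an $A_0^e$-bimodule retraction $\pi:A^e\to A_0^e$. For $a\in A_0^e$, choose $z\in A^e$ with $a=aza$. Then $a=a\pi(z)a$, so $A_0$ satisfies (c).

(2) If $A\subset A'$ is separable, so is $A\otimes R\subset A'\otimes R$. By (1) of Section 2.1, $A'$ satisfies (b). ∎

The next criterion is modelled on the approximately inner flip of Effros and Rosenberg [ER]. It needs no finiteness hypothesis.

**Corollary 4.2.** *A nonzero algebra $A$ over an algebraically closed field is locally matrix if and only if, for each finite $F\subset A$, there is a unit $u\in A\otimes A$ with $u(1\otimes b)u^{-1}=b\otimes1$ for all $b\in F$.*

*Proof.* Necessity follows from the Skolem–Noether theorem.

Conversely, write $u=\sum x_i\otimes y_i$ and $u^{-1}=\sum z_j\otimes w_j$. For $b\in F$ we have
$$\sum bx_i\otimes y_i=\sum x_i\otimes y_ib,\qquad\sum z_jb\otimes w_j=\sum z_j\otimes bw_j.$$
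Choose a linear functional $f$ with $f(1)=1$, and put $h(a)=\sum f(z_ja)w_j$. Then $h(ba)=bh(a)$. Hence $e=\sum h(x_i)\otimes y_i$ satisfies $be=eb$ and $\mu(e)=(f\otimes\mathrm{id})(u^{-1}u)=1$. By Theorem A, $A$ is locally semisimple.

Consequently $K_0(A)$ is torsion-free and unperforated, and $K_0(A\otimes A)=K_0(A)\otimes K_0(A)$. The hypothesis gives $\xi\otimes[1]=[1]\otimes\xi$ for all $\xi$. So $K_0(A)$ is an ordered subgroup of $\mathbb Q$, with $[1]=1$.

For a finite-dimensional semisimple $T\subset A$, the image of $K_0(T)$ is $\frac1n\mathbb Z$ for some $n$. Thus $K_0(T)\to K_0(A)$ factors through $K_0(M_n(K))$ by positive unital maps. By Elliott's existence and uniqueness lemmas [E], the inclusion of $T$ is conjugate to a homomorphism that factors through $M_n(K)$. ∎

## 5. Proof of Theorem B

We may assume $A$ is unital. Otherwise, work in $\tilde A=K\oplus A$ and intersect the resulting subalgebra with the ideal $A$. We show that all the choices in Theorem 2.1 can be made compatibly with the symmetry.

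### 5.1. Group actions

We use the following observation twice: *a nonempty $G$-stable affine subspace of a completely reducible $G$-module has a fixed point.* Indeed, an invariant complement to its space of directions meets it in exactly one point.

**Choice of $e$.** Let $W$ be a finite-dimensional $G$-submodule containing the given finite set. Let $G$ act on $A\otimes A$ by
$$g(a\otimes b)=\begin{cases}ga\otimes gb,&g\text{ even},\\ gb\otimes ga,&g\text{ odd}.\end{cases}$$
If $\chi\ne1$, this module is $S^2A\oplus(\Lambda^2A\otimes\chi)$. So in all cases it is a union of members of $\mathcal R$.

The set of $e$ with $\mu(e)=1$ and $we=ew$ for all $w\in W$ is an affine subspace. It is nonempty because $A$ is locally separable. It is $G$-stable because $\mu$ is equivariant and $g(we-ew)=\chi(g)\big(g(w)g(e)-g(e)g(w)\big)$. Choose a fixed point $e$. Then $B_e$ is $G$-stable and contains $W$.

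**The action on matrices.** For a rectangular matrix $m$ over $A$, form $m^g$ by applying $g$ to the entries and, if $g$ is odd, transposing. Two minimal expressions for $e$ differ by a change of basis. So there is $c_g\in GL_r(K)$ with
$$x^g=xc_g,\quad y^g=c_g^{-1}y\quad(g\text{ even}),\qquad y^g=xc_g,\quad x^g=c_g^{-1}y\quad(g\text{ odd}).$$

Identify $M_r(K)$ with the submodule $X\otimes Y$ of $A\otimes A$, via $m\mapsto\sum m_{ij}x_i\otimes y_j$. Then $M_r(K)\in\mathcal R$, and
$$g(m)=c_gm^gc_g^{-1}.$$
Thus $G$ acts on $M_r(K)$ by automorphisms and anti-automorphisms, according to $\chi$. The map $\lambda$ is equivariant, because $\lambda(b)$ corresponds to $be=eb$.

The same formula describes the diagonal action on $M_r(K)\otimes A$. The identities for $x^g$ and $y^g$ give
$$g(p)=p,\qquad g(xmy)=x\,g(m)\,y\quad\text{for }m\in M_r(A).\tag{5}$$

**Choice of $S$.** The algebra $E$ and its radical $J$ are $G$-stable. There is a $G$-stable Wedderburn complement (compare Taft [T]), by the following argument.

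If $J^2=0$, the algebra sections $E/J\to E$ form a nonempty affine subspace of $\operatorname{Hom}_K(E/J,E)\in\mathcal R$, whose directions are the derivations into $J$. This subspace is $G$-stable, so it has a fixed point. In general, apply this to $E/J^2$, take the preimage of the complement, and repeat.

With this choice of $S$, the algebra $T$ is $G$-stable and $q$ is $G$-fixed.

**Choice of $u$.** Let $w=pq+(1-p)(1-q)$. It is fixed by the even elements. If $\chi=1$, take $u=w$.

Otherwise, each odd element sends $w$ to $w'=qp+(1-q)(1-p)$. Expanding the product gives
$$w'w=1-z,\qquad z=(p-q)^2.$$
The element $z$ is nilpotent and $G$-fixed, and it commutes with $p$ and $q$. Put $u=w(1-z)^{-1/2}$, using the finite binomial series, whose coefficients lie in $\mathbb Z[1/2]$.

In both cases $pu=uq$ and $g(u)=u^{\chi(g)}$. So conjugation by $u$ commutes with $G$. By (5), the homomorphism $\varphi$ in (4) is equivariant. Its image is a $G$-invariant separable subalgebra containing $W$. ∎

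### 5.2. Gradings

Let $A$ be graded by a group $\Gamma$. We may assume the given finite set consists of homogeneous elements. Replacing $e$ by its component in $\bigoplus_\gamma A_\gamma\otimes A_{\gamma^{-1}}$ preserves condition (e). Then $B_e$ is graded, and we may take $x_i$ and $y_i$ homogeneous of degrees $\gamma_i$ and $\gamma_i^{-1}$.

Give $M_r(K)$ two gradings:
$$\deg_1e_{ij}=\gamma_i\gamma_j^{-1},\qquad\deg_2e_{ij}=\gamma_i^{-1}\gamma_j.$$
Grade $K^r$ by the $\gamma_i$. Operators homogeneous for $\deg_1$ translate degrees on the left, and those homogeneous for $\deg_2$ translate them on the right. Hence the centralizer of a subspace graded for either grading is graded for the other. Since $\lambda$ respects $\deg_1$, the algebra $E$ is $\deg_2$-graded.

In characteristic 0, $J$ is the kernel of the form $\operatorname{tr}(ab)$ on $E$, so it is graded. When $J^2=0$, the degree-preserving component of an algebra section $E/J\to E$ is again an algebra section. The induction above therefore gives a $\deg_2$-graded complement $S$. Then $T$ is $\deg_1$-graded.

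The subalgebra $\bigoplus_\gamma E_\gamma\otimes A_\gamma$ contains $p$. It therefore contains $q$, the element $u$ of (3), and $u^{-1}$. So $x'_i$ has degree $\gamma_i$ and $y'_j$ has degree $\gamma_j^{-1}$. Thus $\varphi$ is a graded map, and $\varphi(T)$ is a graded subalgebra. ∎

### 5.3. Two applications

**Symmetries of dimension groups need not lift.** Let a finite group $G$ of order invertible in $K$ act on an ultramatricial algebra $A$. By Theorem B, $K_0(A)$ is a direct limit of permutation modules. Hence $H^1(G,K_0(A))=0$.

For example, let $\operatorname{char}K\ne2$. Take the simple unital ultramatricial algebra with $K_0=\mathbb Q\oplus\mathbb Z$, positive cone $\{(a,b):a>0\}\cup\{0\}$ and unit $(1,0)$. The symmetry $(a,b)\mapsto(a,-b)$ has $H^1=\mathbb Z/2$. So it is induced neither by an involution nor by an automorphism of order two.

**Lie algebras.** Let $K$ be algebraically closed of characteristic 0. Let $(A,*)$ be a locally finite-dimensional algebra generated by the Lie algebra $L=[A^-,A^-]$, where $A^-$ denotes the skew elements. Infinite-dimensional simple diagonal Lie algebras arise in this way [BBZ]. Then *$L$ is locally semisimple if and only if $\tilde A$ has weak dimension zero.*

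Indeed, if $\tilde A$ has weak dimension zero, then by Theorems A and B, $L$ is the directed union of the semisimple Lie algebras $[T^-,T^-]$, with $T$ invariant and separable. Conversely, a finite-dimensional semisimple subalgebra of $L$ generates a semisimple subalgebra of $\tilde A$, by Weyl's theorem.

## 6. Proof of Theorem C

Here $K$ is algebraically closed. Once Theorem B is known, Elliott's method [E] applies. The invariant for involutions parallels the one for real AF algebras [Gi, GH], and the invariant for group actions follows [CHJ].

Let $G$ act on $A$ and on a finite-dimensional semisimple algebra $S$, with the same $\chi$. Write $[S,A]$ for the set of equivariant homomorphisms $S\to A$, modulo conjugation by units $u\in\tilde A$ with $g(u)=u^{\chi(g)}$. In the unital setting, use unital homomorphisms and units of $A$.

**Lemma 6.1.** *Let $G$ act reductively on ultramatricial algebras $A$ and $A'$. Any family of bijections $\theta:[S,A]\to[S,A']$, natural in $S$, is induced by an equivariant isomorphism $A\to A'$.*

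*Proof.* By Theorem B, both algebras are unions of chains of invariant separable subalgebras.

Take $T_1$ in the first chain, and let $\varphi_1:T_1\to A'$ represent $\theta[\mathrm{incl}]$. Take $T_1'\supset\varphi_1(T_1)$ in the second chain, and let $\psi_1:T_1'\to A$ represent $\theta^{-1}[\mathrm{incl}]$. By naturality, $[\psi_1\varphi_1]=[\mathrm{incl}]$. After conjugating $\psi_1$, we have $\psi_1\varphi_1=\mathrm{incl}$.

Next take $T_2\supset\psi_1(T_1')$ and obtain $\varphi_2$ with $\varphi_2\psi_1=\mathrm{incl}$ in the same way. Continue, exhausting both chains. The maps $\varphi_n$ and $\psi_n$ define mutually inverse equivariant isomorphisms inducing $\theta$. ∎

### 6.1. Involutions

In this subsection and the next, $\operatorname{char}K\ne2$, and algebras and maps need not be unital.

Explicitly, the generators of $P_\varepsilon$ are the classes of idempotents $p\in M_n(A)$ for which there exist $h\in p^*M_n(A)p$ and $h'\in pM_n(A)p^*$ with
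$$h^*=\varepsilon h,\qquad h'h=p,\qquad hh'=p^*.$$
So $\operatorname{Inv}$ is a functor that commutes with directed unions. A morphism of invariants means a group homomorphism that commutes with $\sigma$ and maps $\Sigma,P_+,P_-$ into their counterparts.

The finite-dimensional involution simple algebras are of two kinds [Ba, §2].

- $\operatorname{End}V$, with the involution adjoint to a nondegenerate $\delta$-symmetric form, $\delta=\pm1$. Under Morita equivalence, nonsingular $\varepsilon$-hermitian forms on a module of length $m$ become nondegenerate $\varepsilon\delta$-symmetric forms on $K^m$. So $K_0=\mathbb Z$, $P_\delta=\mathbb Z$ and $P_{-\delta}=2\mathbb Z$.
- $M_n(K)\times M_n(K)^{\rm op}$, with the exchange involution. Here $K_0=\mathbb Z^2$, the map $\sigma$ swaps the coordinates, and $P_\pm=\mathbb Z(1,1)$.

By Theorem B and passage to the limit, every ultramatricial algebra with involution satisfies
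$$P_+\cap P_-=(1+\sigma)K_0,\qquad P_++P_-=K_0^\sigma.\tag{6}$$

We claim that $K_0$ identifies $[S,A]$ with the set of morphisms $\operatorname{Inv}(S,*)\to\operatorname{Inv}(A,*)$. Together with Lemma 6.1, this proves Theorem C(1).

Since $K_0(S)$ is finitely generated and $\Sigma(S)$ is finite, Theorem B reduces the claim to finite-dimensional semisimple $A$. We may then assume that $A$ is involution simple.

In the exchange case, a $*$-homomorphism is determined by its first component, which is an arbitrary homomorphism $S\to M_n(K)$. The unitary group is $GL_n(K)$. The claim is then the usual classification of modules by multiplicities.

Now let $A=\operatorname{End}V$, of sign $\delta$. A $*$-homomorphism is an $S$-module structure on $V$ for which the form is invariant. Let $V_i$ be the simple $S$-modules. When $\sigma i=i$, let $\delta_i$ be the sign of the corresponding factor of $S$. Decompose
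$$V=V_0\perp\bigoplus_iV_i\otimes K^{m_i},\qquad SV_0=0.$$
If $\sigma i\ne i$, the components indexed by $i$ and $\sigma i$ are totally isotropic and dual to each other. If $\sigma i=i$, the form on the $i$th component is given by a nondegenerate $\delta\delta_i$-symmetric form on $K^{m_i}$.

Over $K$, a nondegenerate symmetric or alternating form is determined by its dimension. The only restriction is that alternating forms have even dimension. So the unitary conjugacy classes correspond to the tuples $m_i\ge0$ such that
$$m_{\sigma i}=m_i,\qquad\sum_im_i\dim V_i\le\dim V,\qquad m_i\text{ is even if }\sigma i=i\text{ and }\delta_i=-\delta.$$
When $\delta=-1$, the dimension left for $V_0$ is automatically even. These three conditions say exactly that $(m_i)$ is a morphism of invariants. ∎

### 6.2. Locally matrix algebras

Let $A$ be locally matrix of countable dimension, with any involution. Then $D=K_0(A)$ is an ordered subgroup of $\mathbb Q$, so $\sigma=1$ and $|D/2D|\le2$. By (6),
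$$(P_+,P_-)=(D,2D)\quad\text{or}\quad(P_+,P_-)=(2D,D).$$

Present $A$ as a limit of embeddings $m\mapsto\operatorname{diag}(m,\dots,m,0)$. The limit of the transposes has the first invariant.

Suppose the given involution has the second invariant. By Theorem B, each finite subset lies in $fAf$ for some idempotent $f=f^*$, and $[f]\in P_+=2D$. For a sufficiently large matrix subalgebra $M$, the algebra $fMf$ therefore has even degree and contains the subset. So $A$ has a presentation as above in which all degrees are even. The limit of the symplectic transposes then has the second invariant.

In either case, Theorem C(1) identifies the given involution with the limit.

If $A$ is unital, its Steinitz number $\Pi$ is the least common multiple of the degrees of its unital matrix subalgebras, and $D=\{m/n:n\mid\Pi\}$. The second invariant occurs exactly when $1\in2D$, that is, when $2\mid\Pi$. The two invariants are isomorphic exactly when $D=2D$, that is, when $2^\infty\mid\Pi$. This proves Theorem C(2). ∎

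### 6.3. Finite groups

Let $G$ be finite of order invertible in $K$, acting by automorphisms on a unital ultramatricial algebra $A$. For each finite-dimensional semisimple $G$-algebra $S$, define the ordered group
$$\mathcal K_A(S)=K_0\big((S^{\rm op}\otimes A)\rtimes G\big),$$
using right modules. Restriction makes $\mathcal K_A$ a contravariant functor for unital equivariant maps. Its base point is $[A]\in\mathcal K_A(K)$.

The precise statement of Theorem C(3) is this: *$A$ and $A'$ are equivariantly isomorphic if and only if there is a natural order isomorphism $\mathcal K_A\cong\mathcal K_{A'}$ sending $[A]$ to $[A']$.*

*Proof.* Necessity is clear. For sufficiency, note that $\operatorname{End}_A(A)=A$. So $[S,A]$ is the set of isomorphism classes of $(S^{\rm op}\otimes A)\rtimes G$-modules whose restriction to $A\rtimes G$ is isomorphic to $A$.

Both of these rings are separable extensions of $A$. So the modules in question are finitely generated and projective. By Corollary 4.1 both rings are ultramatricial, so their finitely generated projective modules are determined by their $K_0$-classes.

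Hence $[S,A]$ is naturally the set of positive elements of $\mathcal K_A(S)$ that restrict to $[A]$. Now apply Lemma 6.1. ∎

## 7. Proof of Theorem D

Let $K$ be algebraically closed of characteristic 2.

**An invariant.** For an algebra $R$ with involution, put
$$H(R)=\{h\in R:h^*=h\}\big/\{a+a^*:a\in R\}.$$
This is a left module over the ring $R$, by $a\cdot[h]=[aha^*]$. The action is additive in $a$ because $ahb^*+bha^*=ahb^*+(ahb^*)^*$. The functor $H$ commutes with directed unions.

*If $T$ is finite-dimensional and semisimple, then $H(T)$ is a multiplicity-free $T$-module.* A factor with the exchange involution contributes zero. On a simple factor $M_d(K)$, the involution is $a^*=ca^tc^{-1}$ with $c$ symmetric. The map $h\mapsto hc$ identifies $H$ with the symmetric matrices modulo those with zero diagonal. This is $K^d$, on which $a$ acts by the matrix $(a_{ij}^2)$. It is a simple module because $K$ is perfect.

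**The algebra.** For $n\ge0$, let
$$B_n=M_{2^n}(K)\otimes K[v_n]/(v_n^2-n).$$
Give it the involution that transposes matrices and fixes $v_n$. Let $s=e_{12}+e_{21}\in M_2(K)$. Define $B_n\to B_{n+1}$ by
$$m\mapsto m\otimes1_2,\qquad v_n\mapsto1\otimes s+v_{n+1}.$$
Since $(1\otimes s+v_{n+1})^2=1+(n+1)=n$ in $K$, this is an injective $*$-homomorphism. Let $A$ be the direct limit.

In $B_{n+1}$, the elements $a=v_n+n$ and $f=1\otimes e_{12}$ commute with $M_{2^n}(K)$ and satisfy
$$a^2=f^2=0,\qquad af+fa=1.$$
So they generate a copy of $M_2(K)$, and $B_n$ lies in a unital subalgebra of $B_{n+1}$ isomorphic to $M_{2^{n+1}}(K)$. Hence $A\cong M_{2^\infty}(K)$.

**Its invariant.** Put $H_n=H(M_{2^n}(K))$. Then
$$H(B_n)=H_n\oplus H_nv_n.$$
The element $v_n$ acts on this module as multiplication by $v_n^2=n$. So the two summands are simple $B_n$-modules, isomorphic via $[h]\mapsto[hv_n]$.

For symmetric $h$, the matrix $h\otimes s$ is symmetric with zero diagonal. The transition map is therefore
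$$[h_0+h_1v_n]\mapsto[h_0\otimes1+(h_1\otimes1)v_{n+1}].$$
It is injective, and it respects the two summands and the isomorphism between them. Thus $H(A)=H_\infty\oplus H_\infty$ for a simple $A$-module $H_\infty$. The classes $[1]$ and $[v_0]$ are corresponding nonzero elements of the two summands.

Suppose $v_0$ lies in a finite-dimensional invariant semisimple subalgebra $T$. We may assume $1\in T$. The image of $H(T)$ in $H(A)$ is a multiplicity-free $T$-module. But it contains $T\cdot[1]\oplus T\cdot[v_0]$, a direct sum of two isomorphic nonzero modules. This is a contradiction.

**Infinitely many examples.** For each $k\ge1$ we have $A^{\otimes k}\cong M_{2^\infty}(K)$. Repeat the calculation with the $2^k$ square-free monomials in the $k$ copies of $v_n$. Every term of the transition map that involves a factor $s$ has zero diagonal. So $H(A^{\otimes k})$ is a direct sum of $2^k$ isomorphic simple modules. The same contradiction applies for each $k$, and the length $2^k$ distinguishes these involutions. ∎
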